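\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pb}{(\mathscr{P})}
\newcommand{\Pn}{(\mathscr{P}_{\nu})}
\newcommand{\BC}{\mathscr{B}(u,u')=\underline{0}}
\newcommand{\ma}{\mathfrak{a}}

\begin{document}

\title{\bf\Large Positive solutions of superlinear indefinite Neumann and periodic problems: the optimal threshold and the role of the nodal set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study positive solutions of $u''+a(x)g(u)=0$ under Neumann or periodic conditions, for a sign-changing weight of negative mean. If $a(x)$ is bounded below and has finitely many intervals of positivity, we prove that a solution exists as soon as $g(s)/s$ crosses the positive principal eigenvalue. This threshold is optimal for every weight, and no smoothness, monotonicity or upper bound is imposed on the continuous function $g$. For an arbitrary integrable weight the result holds for almost every multiple of $g$. It does not hold for every multiple: we construct a weight of negative mean and a superlinear $g$ for which neither problem has a positive solution.
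\end{abstract}

\section{Introduction}\label{section1}

Let $a\in L^{1}([0,T])$ and let $g\colon\R^{+}\to\R^{+}$, with $\R^{+}:=[0,+\infty[$, be continuous and satisfy
\begin{equation*}
g(0)=0,\qquad g(s)>0\quad\text{for }s>0.\leqno{(g_{1})}
\end{equation*}
This paper concerns the problem
\begin{equation*}
\begin{cases}
\,u''+a(x)g(u)=0,\quad 0<x<T,\\
\,\BC,
\end{cases}\leqno{\Pb}
\end{equation*}
where $\BC$ stands either for the Neumann conditions $u'(0)=u'(T)=0$ or for the periodic conditions $u(0)=u(T)$, $u'(0)=u'(T)$. Solutions belong to $W^{2,1}$, and they are called \textit{positive} if $\min u>0$. We write $\Pn$ for the problem with $\nu g$ in place of $g$, and we set
\begin{equation*}
G(s):=\int_{0}^{s}g,\qquad g_{0}:=\lim_{s\to0^{+}}\frac{g(s)}{s},\qquad g_{\infty}:=\liminf_{s\to+\infty}\frac{g(s)}{s}.
\end{equation*}
The limit $g_{0}$ is always assumed to exist and to be finite. Two hypotheses on the weight are customary:
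\begin{itemize}
\item[$(a_{1})$] \textit{there are pairwise disjoint closed intervals $I_{1},\ldots,I_{m}$ such that $a\geq0$ and $a\not\equiv0$ on each $I_{i}$, while $a\leq0$ elsewhere;}
\item[$(a_{2})$] \textit{$a^{+}\not\equiv0$ and $\int_{0}^{T}a(x)\,dx<0$.}
\end{itemize}
The second is necessary for existence when $g'>0$ and $a\not\equiv0$. Our starting point is the following result of Feltrin and Zanolin \cite[Theorems~3.1 and~3.2]{FZ}. In it, $\lambda_{1}^{i}$ is the first Dirichlet eigenvalue of $\varphi''+\lambda a(x)\varphi=0$ on $I_{i}$.

\begin{theorem}\label{th-FZ}
Assume $(a_{1})$, $(a_{2})$, $(g_{1})$, $g_{0}=0$ and $g_{\infty}>\max_{i}\lambda_{1}^{i}$. Suppose that $g$ is $\mathcal{C}^{1}$ near zero, or regularly oscillating at zero, that is, $g(\omega s)/g(s)\to1$ as $s\to0^{+}$ and $\omega\to1$. Then $\Pb$ has a positive solution.
\end{theorem}

Both $(a_{1})$ and the inequality $g_{\infty}>\max_{i}\lambda_{1}^{i}$ are used to obtain a priori bounds, as they are for the Dirichlet problem in \cite{Fe,GHZ}. When $g(s)/s$ is bounded, the maximum can be replaced by the minimum \cite[Corollary~3.4]{FZ}. Neither constant, however, is an eigenvalue of the boundary value problem at hand. Let $X:=H^{1}(0,T)$ in the Neumann case and $X:=\{u\in H^{1}(0,T)\colon u(0)=u(T)\}$ in the periodic case. Under $(a_{2})$ the number
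\begin{equation*}
\lambda_{1}:=\inf\biggl\{\int_{0}^{T}\varphi'^{\,2}\,dx\colon\varphi\in X,\ \int_{0}^{T}a\varphi^{2}\,dx=1\biggr\}
\end{equation*}
is finite and positive. It is the positive principal eigenvalue (cf.~\cite{BL,SH}). It is strictly smaller than every $\lambda_{1}^{i}$, and the ratio can be arbitrarily small (Remark~\ref{rem-ratio}). Our first result shows that the correct hypothesis is
\begin{equation*}
g_{0}<\lambda_{1}<g_{\infty}.\leqno{(g_{2})}
\end{equation*}

\begin{theorem}\label{th-main}
Assume $(a_{1})$, $(a_{2})$, $(g_{1})$, $(g_{2})$, and any one of the following:
\begin{itemize}
\item[$(i)$] $a^{-}\in L^{\infty}$;
\item[$(ii)$] $g(s)$ is non-decreasing for large $s$;
\item[$(iii)$] $g_{\infty}>\max_{i}\lambda_{1}^{i}$.
\end{itemize}
Then $\Pb$ has a positive solution.
\end{theorem}

Case $(iii)$ contains Theorem~\ref{th-FZ}, without the regularity of $g$ at zero. The main point lies in cases $(i)$ and $(ii)$, where $g(s)/s$ may oscillate between $\lambda_{1}+\varepsilon$ and $+\infty$ at infinity. For every weight, the conclusion fails if either inequality in $(g_{2})$ is allowed to be an equality (Proposition~\ref{prop-sharp}).

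Since $(g_{2})$ does not mention the intervals $I_{i}$, one would like to dispense with $(a_{1})$ as well. The next two theorems say how far this is possible.

\begin{theorem}\label{th-general}
Assume only $(a_{2})$ and $(g_{1})$.
\begin{itemize}
\item[$(i)$] Problem $\Pn$ has a positive solution for almost every $\nu>0$ such that $\nu g_{0}<\lambda_{1}<\nu g_{\infty}$.
\item[$(ii)$] It has one for every such $\nu$ if $g(s)/s$ is bounded, or if $a^{-}\in L^{\infty}$ and $\int_{1}^{+\infty}G(s)^{-1/2}\,ds=+\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-counter}
There exist a weight $a\in L^{1}([0,T])$, bounded below and satisfying $(a_{2})$, and a continuous function $\gamma\colon\R^{+}\to[1,+\infty[$ such that, for $g(s)=s^{2}\gamma(s)$, problem $\Pb$ has no positive solution under either boundary condition.
\end{theorem}

The function in Theorem~\ref{th-counter} is regularly oscillating at zero, with $g_{0}=0$ and $g_{\infty}=+\infty$. Hence $(a_{1})$ cannot be removed from Theorem~\ref{th-FZ} or Theorem~\ref{th-main}, and ``almost every'' cannot be removed from Theorem~\ref{th-general}$(i)$.

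That crossing a principal eigenvalue produces positive solutions is a classical theme of bifurcation theory for asymptotically linear problems \cite{HK,SH}. For pure powers, no nodal assumption is needed in the variational approach of \cite{BCN}. Merely continuous nonlinearities have been treated in \cite{FS,SZ} for Neumann problems, with restrictions on the shape of the weight and other assumptions on $g$. We know of no earlier result that reaches $\lambda_{1}$ without an upper bound on $g$, nor of an earlier example like Theorem~\ref{th-counter}.

\medskip

We keep the degree homotopy of \cite{FZ}, but we do not look for unconditional a priori bounds. Every solution along the homotopy is an upper solution of $\Pb$. We show that a large one lies above a function of negative energy, in which case minimization already gives a positive solution. This is in the spirit of the method of non-ordered lower and upper solutions \cite{DH,GHZ}. The constant $\lambda_{1}$ comes from averaging the energy along the curve $t\mapsto G^{-1}(t^{2}\varphi^{2}/2)$. Theorem~\ref{th-general}$(i)$ uses Struwe's monotonicity trick \cite{St}, in the form due to Jeanjean \cite{Je}.

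The paper is organized as follows. Section~\ref{section2} contains an existence criterion. In Section~\ref{section3} we deduce Theorems~\ref{th-main} and~\ref{th-general} and discuss their optimality. Section~\ref{section4} is devoted to Theorem~\ref{th-counter}, and Section~\ref{section5} lists what remains open. Two technical lemmas are proved in the Appendix.

\medskip

We write $a^{\pm}:=\max\{\pm a,0\}$ and set $g(s)=G(s)=0$ for $s<0$. Integrals without limits are over $[0,T]$. When convenient, weights and solutions are extended to $\R$ by periodicity, after an even reflection in the Neumann case. The endpoints then need no separate treatment.

\section{Abstract setting}\label{section2}

In this section we assume $(a_{2})$ and $(g_{1})$. The \textit{energy} of $u\in X$ is
\begin{equation*}
\E(u):=\frac12\int u'^{\,2}\,dx-\int a(x)G(u)\,dx.
\end{equation*}

\subsection{Basic facts about upper solutions}

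An \textit{upper solution} is a function $\beta\in W^{2,1}$, $\beta\geq0$, which satisfies the boundary conditions and $\beta''+a(x)g(\beta)\leq0$. Since $g(s)/s$ is bounded on bounded sets, Lemma~\ref{lem-harnack} shows that every nontrivial upper solution is positive. In particular, so is every nontrivial non-negative solution of $\Pb$.

Given an upper solution $\beta$, set $\tau(x,s):=\max\{0,\min\{s,\beta(x)\}\}$ and consider
\begin{equation}\label{eq-trunc}
-u''+u=a(x)g(\tau(x,u))+\tau(x,u),\qquad\BC.
\end{equation}
The following lemma is standard (cf.~\cite{DH}).

\begin{lemma}\label{lem-upper}
Every solution of \eqref{eq-trunc} satisfies $0\leq u\leq\beta$, and hence solves $\Pb$. If there is $w\in X$ with $0\leq w\leq\beta$ and $\E(w)<0$, then $\Pb$ has a positive solution.
\end{lemma}

\begin{proof}
We have $-u''+u=0$ where $u<0$, and $-(u-\beta)''+(u-\beta)\leq0$ where $u>\beta$. Testing with $u^{-}$ and $(u-\beta)^{+}$ gives the first assertion. The right-hand side of \eqref{eq-trunc} is bounded by an integrable function, so the associated functional is coercive and attains its minimum on $X$. This functional equals $\E$ on $\{0\leq u\leq\beta\}$. Its minimum is therefore negative, and a minimizer is a nontrivial solution.
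\end{proof}

\subsection{An existence result for problem $\Pb$}

\begin{theorem}\label{th-abstract}
Suppose that the following two conditions hold.
\begin{itemize}
\item[$(H_{r})$] There are $r,\delta>0$ such that $\E(u)\geq\delta$ for all $u\in X$ with $\max u=r$.
\item[$(H_{R})$] There is $R>0$ with this property: if $\alpha\geq0$ and $u\geq0$ is a solution of
\begin{equation}\label{eq-alpha}
u''+a(x)g(u)+\alpha a^{+}(x)=0,\qquad\BC,
\end{equation}
with $\max u=R$, then there is $w\in X$ with $0\leq w\leq u$ and $\E(w)<0$.
\end{itemize}
Then $\Pb$ has a positive solution.
\end{theorem}

\begin{proof}
We first find a positive upper solution. Take $0<\eta<\delta/(rT)$. The functional
\begin{equation*}
\E(u)+\frac12\int(u^{-})^{2}\,dx-\eta\int u\,dx
\end{equation*}
is coercive and weakly lower semicontinuous on $\{u\in X\colon u\leq r\}$, so it has a minimizer $\beta$ there. It vanishes at $0$ and is positive when $\max u=r$. Hence $\max\beta<r$, and $\beta$ solves $-\beta''=a(x)g(\beta)+\beta^{-}+\eta$ with the boundary conditions. Testing with $\beta^{-}$ gives $\beta\geq0$. Thus $\beta$ is a nontrivial upper solution, and $\min\beta>0$.

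Suppose now that $\Pb$ has no positive solution. Let $S$ be the inverse of $u\mapsto-u''+u$ under the boundary conditions. On $\mathcal{C}([0,T])$ consider the completely continuous maps
\begin{equation*}
\Phi_{\alpha}(u):=S\bigl(ag(u)+u^{+}+\alpha a^{+}\bigr),\qquad
\Phi^{\beta}(u):=S\bigl(ag(\tau(\cdot,u))+\tau(\cdot,u)\bigr).
\end{equation*}
Testing with $u^{-}$ shows that the fixed points of $\Phi_{\alpha}$ are the non-negative solutions of \eqref{eq-alpha}. By our assumption and Lemma~\ref{lem-upper}, zero is the only fixed point of $\Phi_{0}$ and of $\Phi^{\beta}$. The map $\Phi^{\beta}$ has bounded range and agrees with $\Phi_{0}$ when $\|u\|_{\infty}<\min\beta$. By excision, the Leray--Schauder degree satisfies
\begin{equation*}
\deg(Id-\Phi_{0},B(0,R),0)=1.
\end{equation*}

On the other hand, every fixed point of $\Phi_{\alpha}$, $\alpha\geq0$, is an upper solution. By $(H_{R})$ and Lemma~\ref{lem-upper}, none lies on $\partial B(0,R)$. Integrating \eqref{eq-alpha}, we see that none lies in $B(0,R)$ when $\alpha\|a^{+}\|_{L^{1}}>\|a\|_{L^{1}}\max_{[0,R]}g$. By homotopy invariance the same degree is zero, a contradiction.
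\end{proof}

\section{Positive solutions of superlinear problems}\label{section3}

We still assume $(a_{2})$ and $(g_{1})$. The function $\Gamma:=\sqrt{2G}$ is increasing on $\R^{+}$, and $\Gamma'=g/\Gamma>0$ on $]0,+\infty[$.

\begin{lemma}\label{lem-zero}
If $g_{0}<\lambda_{1}$, then $(H_{r})$ holds for some arbitrarily small values of $r$.
\end{lemma}

\begin{proof}
Since $\E(u)\geq\E(u^{+})$, it suffices to consider $u\geq0$.

Let $g_{0}>0$. Then
\begin{equation*}
\int(u'^{\,2}-g_{0}au^{2})\,dx\geq\Bigl(1-\frac{g_{0}}{\lambda_{1}}\Bigr)\int u'^{\,2}\,dx,
\end{equation*}
and the left-hand side is positive on nonzero constants. By compactness it is at least $c\|u\|_{\infty}^{2}$ for some $c>0$. As $2G(s)=g_{0}s^{2}+o(s^{2})$, all small $r$ will do.

Let $g_{0}=0$. By $(a_{2})$ we can fix $\varepsilon>0$ such that
\begin{equation*}
\kappa:=\bigl(T\varepsilon^{2}+\|a^{-}\|_{L^{1}}^{-1}\bigr)^{-1}-\|a^{+}\|_{L^{1}}>0.
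\end{equation*}
For small $\rho$ we have $\Gamma(\rho)<\varepsilon\rho$. Hence $\Gamma(s)-\varepsilon s$ attains its minimum on $[0,\rho]$ at some $r>0$. (Such choices are familiar in problems with conditions on $\liminf G(s)/s^{2}$, cf.~\cite{FOZ,SZ}.) Let $u\geq0$ with $\max u=r$, and put $d:=r-\min u$ and $y:=\Gamma(\min u)$. The choice of $r$ gives $\Gamma(r)\leq\varepsilon d+y$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\Gamma(r)^{2}\leq\bigl(T\varepsilon^{2}+\|a^{-}\|_{L^{1}}^{-1}\bigr)\Bigl(\frac{d^{2}}{T}+\|a^{-}\|_{L^{1}}y^{2}\Bigr).
\end{equation*}
Therefore $2\E(u)\geq d^{2}/T+\|a^{-}\|_{L^{1}}y^{2}-\|a^{+}\|_{L^{1}}\Gamma(r)^{2}\geq\kappa\,\Gamma(r)^{2}$.
\end{proof}

In the next lemma one cannot estimate $\E(t\varphi)$ in the usual way, because a lower bound on $g$ gives no control of $\int a^{-}G(t\varphi)\,dx$. We use a curve along which the potential term is exactly quadratic.

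\begin{lemma}\label{lem-infty}
If $g_{\infty}>\lambda_{1}$, there is $w\in X$ with $\min w>0$ and $\E(w)<0$.
\end{lemma}

\begin{proof}
Fix $\lambda_{1}<\lambda<g_{\infty}$ and $\varphi\in X$ with $\int a\varphi^{2}=1$ and $\int\varphi'^{\,2}<\lambda$. Replacing $\varphi$ by a multiple of $|\varphi|+\varepsilon$, we may suppose that $\min\varphi>0$. Let $\Theta:=\Gamma^{-1}$ and $w_{t}:=\Theta(t\varphi)$. Then $2G(w_{t})=t^{2}\varphi^{2}$, so that
\begin{equation}\label{eq-wt}
\frac{2\E(w_{t})}{t^{2}}=\int\Theta'(t\varphi)^{2}\varphi'^{\,2}\,dx-1.
\end{equation}
For fixed $x$, substitute $s=\Theta(t\varphi(x))$. We have $\Theta'(t\varphi(x))=\Gamma(s)/g(s)$ and $dt/t=g(s)\Gamma(s)^{-2}\,ds$. Thus, for $L\geq1$,
\begin{equation*}
\int_{1}^{L}\Theta'(t\varphi(x))^{2}\,\frac{dt}{t}
=\int_{\Theta(\varphi(x))}^{\Theta(L\varphi(x))}\frac{ds}{g(s)}
\leq\frac{\log L}{\lambda}+C,
\end{equation*}
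with $C$ independent of $x$ and $L$. The inequality holds because $g(s)\geq\lambda s$ for large $s$, which also gives $\Theta(y)=O(y)$ at infinity. Integrating \eqref{eq-wt} against $dt/t$, we obtain
\begin{equation*}
\int_{1}^{L}\frac{2\E(w_{t})}{t^{3}}\,dt\leq\Bigl(\frac1\lambda\int\varphi'^{\,2}\,dx-1\Bigr)\log L+C'.
\end{equation*}
The right-hand side tends to $-\infty$, so $\E(w_{t})<0$ for some $t$.
\end{proof}

\begin{lemma}\label{lem-HR}
Let $g_{\infty}>\lambda_{1}$. Then $(H_{R})$ holds for all large $R$ in each of these cases:
\begin{itemize}
\item[$(A)$] $g(s)/s$ is bounded;
\item[$(B)$] $a^{-}\in L^{\infty}$ and $\int_{1}^{+\infty}G^{-1/2}=+\infty$;
\item[$(C)$] $(a_{1})$ holds and $\limsup_{s\to+\infty}G(s)/s^{2}=+\infty$;
\item[$(D)$] $(a_{1})$ holds and $g_{\infty}>\max_{i}\lambda_{1}^{i}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u\geq0$ solve \eqref{eq-alpha} with $\max u=R$. Then $u$ is positive and $u''\leq a^{-}g(u)$.

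\smallskip
\noindent\textit{Cases $(A)$ and $(B)$.} By Lemma~\ref{lem-infty} it suffices to show that $\min u\to+\infty$ as $R\to+\infty$, uniformly in $u$ and $\alpha$. In case $(A)$ this follows from Lemma~\ref{lem-harnack}. In case $(B)$, let $u'(x)\neq0$. Multiply $u''\leq\|a^{-}\|_{\infty}g(u)$ by $u'$ and integrate between $x$ and the nearest critical point in the direction in which $u$ decreases. This gives $u'(x)^{2}\leq2\|a^{-}\|_{\infty}G(u(x))$. Hence
\begin{equation*}
\int_{\min u}^{R}G(s)^{-1/2}\,ds\leq T\sqrt{2\|a^{-}\|_{\infty}},
\end{equation*}
and the claim follows.

\smallskip
\noindent\textit{Cases $(C)$ and $(D)$.} For each $i$ there is a Lipschitz function $w_{i}\geq0$, vanishing outside the interior of $I_{i}$, with $\E(w_{i})<0$. In case $(C)$, take $\varphi\geq0$ of this kind, equal to $1$ on a subinterval of $I_{i}$ on which $a$ has positive integral. Then $\E(t\varphi)\leq Ct^{2}-cG(t)$ with $c>0$, and this is negative for a suitable $t$. In case $(D)$, take a large multiple of the first Dirichlet eigenfunction of $I_{i}$ and use $2G(s)\geq\lambda s^{2}-C$, with $\lambda_{1}^{i}<\lambda<g_{\infty}$.

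The function $u$ is convex outside the intervals $I_{i}$, so it attains its maximum on some $I_{i}$. There it is concave, whence $u(x)\geq R\operatorname{dist}(x,\partial I_{i})/T$ on $I_{i}$. For large $R$ this gives $u\geq w_{i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Theorem~\ref{th-abstract} and Lemma~\ref{lem-zero}, we only have to check that one case of Lemma~\ref{lem-HR} applies. Hypothesis $(iii)$ is case $(D)$. If $(C)$ fails, then $G(s)=O(s^{2})$ at infinity. In that event $(i)$ implies $(B)$, and $(ii)$ implies $(A)$, since $sg(s)\leq G(2s)$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-general}]
Part $(ii)$ follows in the same way from cases $(A)$ and $(B)$, applied to $\nu g$.

For part $(i)$ we use \cite[Theorem~1.1]{Je}, which states the following. Let $\mathcal{A},\mathcal{Q}$ be $\mathcal{C}^{1}$ functionals on a Banach space, with $\mathcal{Q}\geq0$ and $\mathcal{Q}(u)\to+\infty$ as $\|u\|\to\infty$. Let $\mathcal{I}_{\lambda}:=\mathcal{A}-\lambda\mathcal{Q}$, for $\lambda$ in an interval of positive numbers. Suppose there are points $v_{1},v_{2}$ such that, for every such $\lambda$, the mountain pass level $c_{\lambda}$ over the paths joining them exceeds $\max\{\mathcal{I}_{\lambda}(v_{1}),\mathcal{I}_{\lambda}(v_{2})\}$. Then, for almost every $\lambda$, there is a bounded Palais--Smale sequence for $\mathcal{I}_{\lambda}$ at level $c_{\lambda}$.

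Fix any $\mu_{1},\mu_{2}$ with $g_{0}/\lambda_{1}<\mu_{1}<\mu_{2}<g_{\infty}/\lambda_{1}$, and let
\begin{equation*}
\E_{\mu}(u):=\frac\mu2\int u'^{\,2}\,dx-\int aG(u)\,dx.
\end{equation*}
This is $\mu$ times the energy of $(\mathscr{P}_{1/\mu})$. Lemmas~\ref{lem-infty} and~\ref{lem-zero} provide $w>0$ with $\E_{\mu_{2}}(w)<0$, and $0<r<R:=\max w$ with $\E_{\mu_{1}}\geq\delta>0$ on $\{\max u=r\}$.

The Dirichlet integral is not coercive on $X$, so we add a penalization. Put $\psi(t):=((t^{-1}-1)^{+})^{2}$ and
\begin{equation*}
\Psi(u):=\psi\Bigl(\int(u-R)^{-2}\,dx\Bigr)\ \text{ if }\min u>R,\qquad\Psi(u):=0\ \text{ otherwise}.
\end{equation*}
If $u\in X$ and $\min u=u(x_{0})=R$, then $(u(x)-R)^{2}\leq\|u'\|_{L^{2}}^{2}|x-x_{0}|$, so $\int(u-R)^{-2}=+\infty$. Consequently $\Psi$ vanishes on an $L^{\infty}$-neighborhood of every $u\in X$ with $\min u\leq R$. It follows that $\Psi\in\mathcal{C}^{1}(X)$ and that $\Psi'(u)$ is given by a continuous function, which depends continuously on $u$ in the uniform norm. This function is non-negative because $\psi'\leq0$. Moreover, $\Psi(u)\to+\infty$ as $\min u\to+\infty$. Hence
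\begin{equation*}
\mathcal{Q}(u):=\frac12\int\bigl(u'^{\,2}+(u^{-})^{2}\bigr)\,dx+\Psi(u)
\end{equation*}
is coercive. Let $\mathcal{A}(u):=\E_{\mu_{2}}(u)+\frac{\mu_{2}}{2}\int(u^{-})^{2}\,dx$. For $0<\lambda<\mu_{2}-\mu_{1}$ and $\mu:=\mu_{2}-\lambda$ we get
\begin{equation*}
\mathcal{I}_{\lambda}(u)=\E_{\mu}(u)+\frac\mu2\int(u^{-})^{2}\,dx-\lambda\Psi(u).
\end{equation*}
We have $\mathcal{I}_{\lambda}(0)=0>\mathcal{I}_{\lambda}(w)$. Every path from $0$ to $w$ meets $\{\max u=r\}$, so $c_{\lambda}\geq\delta$.

Since $X$ embeds compactly in $\mathcal{C}([0,T])$, bounded Palais--Smale sequences have convergent subsequences. For almost every $\lambda$ we thus obtain $u\not\equiv0$ with
\begin{equation*}
-\mu u''=a(x)g(u)+\mu u^{-}+\lambda\Psi'(u),\qquad\BC.
\end{equation*}
Testing with $u^{-}$ gives $u\geq0$. If $\min u\leq R$, then $\Psi'(u)=0$ and $u$ is a positive solution of $(\mathscr{P}_{1/\mu})$. Otherwise $u$ is an upper solution of that problem lying above $w$. As $\E_{\mu}(w)<0$, Lemma~\ref{lem-upper} gives a positive solution. Since $\mu_{1}$ and $\mu_{2}$ were arbitrary, the proof is complete.
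\end{proof}

The optimality of $(g_{2})$ follows from two classical choices of test function.

\begin{proposition}\label{prop-sharp}
Let $g$ be $\mathcal{C}^{1}$ on $]0,+\infty[$. If $0<g'<\lambda_{1}$ everywhere, or if $g'>\lambda_{1}$ everywhere, then $\Pb$ has no positive solution. This applies to $g(s)=\lambda_{1}s^{2}/(1+s)$, for which $g_{0}=0$ and $g_{\infty}=\lambda_{1}$, and to $g(s)=\lambda_{1}s+s^{2}$, for which $g_{0}=\lambda_{1}$ and $g_{\infty}=+\infty$.
\end{proposition}

\begin{proof}
A positive solution $u$ is not constant. Testing with $g(u)$ gives
\begin{equation*}
\int g'(u)u'^{\,2}\,dx=\int ag(u)^{2}\,dx\leq\frac{1}{\lambda_{1}}\int g'(u)^{2}u'^{\,2}\,dx,
\end{equation*}
which is impossible if $0<g'<\lambda_{1}$. If $g'>\lambda_{1}$, we test with $\varphi^{2}/g(u)$, $\varphi\in X$, and complete the square. This gives $\int a\varphi^{2}\leq\int\varphi'^{\,2}/g'(u)$. Since $\min g'(u)>\lambda_{1}$, this contradicts the definition of $\lambda_{1}$.
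\end{proof}

Together with Theorem~\ref{th-general}$(ii)$, this identifies the threshold left undetermined in \cite[Theorem~1.3]{FZ}, for instance for strictly convex $g$.

\begin{corollary}
Assume $(a_{2})$. Let $g\in\mathcal{C}^{1}(\R^{+})$ satisfy $g(0)=g'(0)=0$ and $0<g'(s)<g_{\infty}<+\infty$ for $s>0$. Then $\Pn$, $\nu>0$, has a positive solution if and only if $\nu>\lambda_{1}/g_{\infty}$.
\end{corollary}

\begin{remark}\label{rem-ratio}
Let $\varphi\geq0$ be the first Dirichlet eigenfunction of $I_{i}$, extended by zero. Then $\int a\varphi>0$, so using $\varphi+\varepsilon$ in the definition of $\lambda_{1}$ gives $\lambda_{1}<\lambda_{1}^{i}$. For the weights $a^{+}-\mu a^{-}$ the numbers $\lambda_{1}^{i}$ do not depend on $\mu$. Using $1+\varepsilon\varphi$, one sees instead that $\lambda_{1}\to0$ as $\mu$ decreases to $\|a^{+}\|_{L^{1}}/\|a^{-}\|_{L^{1}}$.\hfill$\lhd$
\end{remark}

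\section{A superlinear problem without positive solutions}\label{section4}

We now prove Theorem~\ref{th-counter}. By rescaling, we take $T=1$. The construction is inductive. At step $M$, the function $g$ is defined on $[0,M]$ and there is no positive solution below the level $M$. We then extend $g$ with a very large slope, so that this level acts as a ceiling on which solutions bounce. After a small change of the weight, a solution that stays below $M+1$ can only bounce elastically. A previous small change ensures that no elastically bouncing solution exists.

\subsection{Admissible pairs}

In intermediate steps the weight is a signed measure $\ma$ on $[0,1]$ of total variation $\|\ma\|\leq1$. A solution is then a function $u\in X$ with $\int u'\varphi'\,dx=\int g(u)\varphi\,d\ma$ for all $\varphi\in X$. In this section the word refers to either boundary condition. Every non-negative solution satisfies
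\begin{equation}\label{eq-speed}
|u'(x)|\leq\max_{[0,u(x)]}g\qquad\text{for a.e. }x.
\end{equation}
To see this, integrate the equation from $x$, in the direction in which $u$ decreases, up to the first point where it ceases to decrease.

Let $M\geq1$ be an integer. We consider pairs $(\ma,g)$ with $g(s)=s^{2}\gamma(s)$ and $\gamma\in\mathcal{C}([0,M])$, $\gamma>0$. The distance between two pairs is
\begin{equation*}
d(\ma_{1},\ma_{2})+\max_{[0,M]}|\gamma_{1}-\gamma_{2}|,
\end{equation*}
where $d$ metrizes the weak-$*$ topology on the unit ball of measures. A pair is \textit{$M$-free} if it has no solution with $0\leq u\leq M$ and $\max u\geq1$. By \eqref{eq-speed} and the Ascoli--Arzel\`{a} theorem, the $M$-free pairs form an open set.

A pair is \textit{$M$-admissible} if it comes with a finite family of disjoint closed intervals in $]0,1[$, called \textit{humps}, and the following conditions hold.
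\begin{itemize}
\item[$(c_{1})$] $\gamma>1$ on $[0,M]$ and $\gamma<3$ on $[0,1]$.
\item[$(c_{2})$] $\|\ma\|<1$, $\|\ma^{+}\|<1/30$, $\ma([0,1])<-2/5$, and $\ma^{-}$ is a function with $\|\ma^{-}\|_{\infty}<1$.
\item[$(c_{3})$] On each hump $H$ the weight is a constant $a_{H}>0$. Moreover, there are $0<\ell_{H}\leq M-1$ and $K_{H}>0$ such that
\begin{equation*}
g(s)>K_{H}(s-\ell_{H})\ \text{ on }[\ell_{H},M],\qquad
\sqrt{K_{H}a_{H}}>\max\Bigl\{\frac{\pi}{|H|},\,2\max_{[0,\ell_{H}]}g\Bigr\}.
\end{equation*}
\end{itemize}
The conditions on $g$ are stable under small perturbations. We write $O$ for the complement of the humps in $[0,1]$.

Condition $(c_{3})$ keeps solutions away from the ceiling. Suppose that $0\leq u\leq M$ solves the equation on a hump $H$ and satisfies \eqref{eq-speed}. By Sturm comparison, $u\leq\ell_{H}$ somewhere in $H$. Since $u'^{\,2}+2a_{H}G(u)$ is constant on $H$, we get $K_{H}a_{H}((u-\ell_{H})^{+})^{2}\leq(\max_{[0,\ell_{H}]}g)^{2}$. Thus
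\begin{equation}\label{eq-shield}
u\leq\ell_{H}+\tfrac12\qquad\text{on }H.
\end{equation}

A weight is \textit{atomic} if on $O$ it has the form
\begin{equation*}
\ma=a_{0}(x)\,dx+\sum_{z\in Z}m_{z}\delta_{z},\qquad a_{0}\leq-c<0,\quad m_{z}>0,
\end{equation*}
where $Z\subseteq O\,\cap\,]0,1[$ is finite. For such a weight, a \textit{bouncing solution} is a Lipschitz function $u\colon[0,1]\to[0,M]$ with $\max u\geq1$ and the following properties. Its \textit{contact set} $\{u=M\}$, possibly empty, is contained in $Z$. Off this set, $u$ satisfies the equation and the boundary conditions. At each contact point $z$, the numbers $p:=u'(z^{-})\geq0$ and $q:=-u'(z^{+})\geq0$ satisfy
\begin{equation}\label{eq-bounce}
|p-q|\leq m_{z}\,g(M)\leq p+q.
\end{equation}
The proofs of \eqref{eq-speed} and \eqref{eq-shield} apply to bouncing solutions too.

\subsection{The inductive step}

\begin{lemma}\label{lem-split}
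Let $(a,g)$ be $M$-admissible and $M$-free, with $a\in L^{1}$. Arbitrarily close to it there is an $M$-admissible pair with atomic weight and no bouncing solution. The humps and the weight on them are unchanged, $\sum m_{z}=\int_{O}a^{+}$, and $a_{0}=-a^{-}-c$ with $c>0$ as small as we wish.
\end{lemma}

\begin{proof}
Replace $a^{+}|_{O}$ by a weakly close finite sum of positive atoms with the same mass, and subtract a small constant on $O$. Replace $\gamma$ by a uniformly close function of the form $P(s)e^{-s^{2}}$, with $P$ a polynomial. The new pair $(\ma,g)$ is still $M$-admissible and $M$-free. In addition, $g$ is now the restriction of a real analytic function which is bounded and Lipschitz on $\R$. Put $g_{*}:=g(M)$.

\smallskip
\noindent\textit{Step 1. Finitely many slopes.} For $z\in Z$, consider the Lipschitz functions $u\colon[0,1]\to[0,M]$ with $z\in\{u=M\}\subseteq Z$ which satisfy the equation and the boundary conditions off the contact set. Let $V_{z}$ be the set of their pairs $(p,q)$ at $z$. We claim that $V_{z}$ is finite.

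After extension to $\R$, the next contact point $z'>z$ belongs to a finite set. Let $y(\cdot\,;\xi)$ be the solution with $y(z)=M$ and $y'(z^{+})=\xi$, computed with the analytic extension of $g$. Then $-q$ is a zero of $\xi\mapsto y(z';\xi)-M$. This map is real analytic on $\R$. It tends to $\pm\infty$ as $\xi\to\pm\infty$, because the extension is bounded. So it has finitely many zeros. The same argument applies to $p$.

\smallskip
\noindent\textit{Step 2. Splitting the atoms.} For each $z$ we can therefore choose a partition $0=t_{0}<\dots<t_{l}=m_{z}$ such that
\begin{equation}\label{eq-gap}
\frac{p-q}{g_{*}}\notin\,]2t_{i-1}-m_{z},\,2t_{i}-m_{z}[\qquad\text{for all }(p,q)\in V_{z}\text{ and all }i.
\end{equation}
We can also choose $\eta>0$, as small as we wish, such that for all $z$
\begin{equation}\label{eq-eta}
p+q\notin[(1-\eta)m_{z}g_{*},\,m_{z}g_{*}[\qquad\text{for all }(p,q)\in V_{z}.
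\end{equation}
Let $\ma_{\varepsilon}$ be obtained by replacing each $m_{z}\delta_{z}$ with $\sum_{i=1}^{l}(t_{i}-t_{i-1})\delta_{z+i\varepsilon}$. Let
\begin{equation*}
g_{\varepsilon}(s):=g(s)\Bigl(1-\eta\bigl(1-\varepsilon^{-2}(M-s)\bigr)^{+}\Bigr).
\end{equation*}
Thus $g_{\varepsilon}=g$ on $[0,M-\varepsilon^{2}]$ and $g_{\varepsilon}(M)=(1-\eta)g_{*}$. For small $\eta$ and $\varepsilon$, the pair $(\ma_{\varepsilon},g_{\varepsilon})$ is $M$-admissible and close to $(\ma,g)$. We show that it has no bouncing solution when $\varepsilon$ is small.

\smallskip
\noindent\textit{Step 3. Passage to the limit.} Otherwise, by \eqref{eq-speed}, bouncing solutions $u_{\varepsilon}$ converge uniformly to some $u$ along a sequence $\varepsilon\to0$. The limit solves the problem for $(\ma,g)$ on $\{u<M\}$. We have $u<M$ on the humps by \eqref{eq-shield}. We also have $u<M$ on $O\setminus Z$, since $u''\geq c(1-\eta)g(u)$ there.

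Let $u(z)=M$, and let $(p,q)\in V_{z}$ be the corresponding pair. Along a subsequence, the set of indices $i$ with $u_{\varepsilon}(z+i\varepsilon)=M$ is constant; call them contact indices. We may also assume that $u_{\varepsilon}'((z+i\varepsilon)^{-})\to p_{i}$ and $-u_{\varepsilon}'((z+i\varepsilon)^{+})\to q_{i}$. Then $p_{1}=p$, $q_{l}=q$ and $p_{i+1}=-q_{i}$, so that $p+q=\sum_{i}(p_{i}+q_{i})$. Put $k_{i}:=(t_{i}-t_{i-1})g_{*}$. The equation and \eqref{eq-bounce} give
\begin{align*}
&(1-\eta)k_{i}\leq p_{i}+q_{i}\leq k_{i}&&\text{at a non-contact index},\\
&|p_{i}-q_{i}|\leq(1-\eta)k_{i}\leq p_{i}+q_{i}&&\text{at a contact index}.
\end{align*}

Suppose that $p_{i},q_{i}>0$ for some contact index $i$. The limiting slopes decrease from left to right, so at the other atoms $M-u_{\varepsilon}\geq c'\varepsilon>\varepsilon^{2}$ for some $c'>0$. Hence $p_{j}+q_{j}=k_{j}$ for $j\neq i$, and
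\begin{equation*}
p-q=p_{i}-q_{i}+g_{*}(t_{i-1}+t_{i}-m_{z}),\qquad|p_{i}-q_{i}|<k_{i}.
\end{equation*}
This contradicts \eqref{eq-gap}.

So $\min\{p_{i},q_{i}\}=0$ at every contact index, and there $p_{i}+q_{i}=|p_{i}-q_{i}|\leq k_{i}$. Summing over all indices gives $(1-\eta)m_{z}g_{*}\leq p+q\leq m_{z}g_{*}$. By \eqref{eq-eta}, $p+q=m_{z}g_{*}$, which is the equation at $z$. Therefore $u$ is a true solution, although $(\ma,g)$ is $M$-free.
\end{proof}

\begin{lemma}\label{lem-raise}
Let $(\ma,g)$ be $M$-admissible, with atomic weight and no bouncing solution. Then, for large $n$, there are $(M+1)$-admissible and $(M+1)$-free pairs $(a_{n},g_{n})$ such that:
\begin{itemize}
\item $a_{n}\in L^{1}$, and $g_{n}=g$ on $[0,M]$;
\item the humps are the old ones and the intervals $H_{z}:=[z-\frac{1}{2n},z+\frac{1}{2n}]$, $z\in Z$, on which $a_{n}=nm_{z}$;
\item $a_{n}=\ma$ outside intervals $J_{z}\supseteq H_{z}$ shrinking to $z$, and $\int_{J_{z}\setminus H_{z}}|a_{n}|\leq1/n$.
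\end{itemize}
\end{lemma}

\begin{proof}
Put $g_{*}:=g(M)$ and extend $g$ by $g_{n}(s):=g_{*}+K_{n}(s-M)$ on $[M,M+1]$. We take $K_{n}$ so large that Lemma~\ref{lem-wall} applies with $K=K_{n}$ and $m=m_{z}$, for every $z\in Z$. We also require that $K_{n}\geq2M+2$, that $K_{n}\geq K_{H}$ for all old humps, and that
\begin{equation*}
\omega_{z}:=\sqrt{K_{n}nm_{z}}>n^{2}+2\max_{[0,M]}g.
\end{equation*}
Let $a_{n}$ be the function given by Lemma~\ref{lem-wall} on each $J_{z}$, and let $a_{n}=\ma$ elsewhere. Then $a_{n}\rightharpoonup\ma$ and $\|a_{n}^{\pm}\|\to\|\ma^{\pm}\|$. For large $n$ the pair is $(M+1)$-admissible, with $\ell_{H_{z}}=M$ and $K_{H_{z}}=K_{n}$.

Suppose that, for infinitely many $n$, there is a solution with $0\leq u_{n}\leq M+1$ and $\max u_{n}\geq1$. By \eqref{eq-speed}, a subsequence of $\hat u_{n}:=\min\{u_{n},M\}$ converges uniformly to a Lipschitz function $u$, which solves the problem for $(\ma,g)$ on $\{u<M\}$. We shall show that $u$ is a bouncing solution.

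On the old humps $u<M$, by \eqref{eq-shield}. Locally in $O\setminus Z$, the bounded functions $u_{n}$ satisfy $u_{n}''\geq cg_{n}(u_{n})$. So $u_{n}'$ and $\int g_{n}(u_{n})$ are locally bounded there. As $K_{n}\to\infty$, it follows that $u_{n}\to u$ locally uniformly and that $u''\geq cg(u)$. Hence $u<M$ on $O\setminus Z$ too.

It remains to check \eqref{eq-bounce} at a contact point $z$. Let $U:=[z-\varepsilon,z+\varepsilon]$. Below, $o(1)$ denotes quantities that vanish when first $n\to\infty$ and then $\varepsilon\to0$. At the ends of $U$ we have $u_{n}<M$, with $u_{n}'(z-\varepsilon)=p+o(1)$ and $u_{n}'(z+\varepsilon)=-q+o(1)$. Moreover, $g(\hat u_{n})=g_{*}+o(1)$ on $U$, while $\int_{U}a_{n}^{+}=m_{z}+o(1)$ and $\int_{U}a_{n}^{-}=o(1)$. Truncation from above only adds concave corners, so $\hat u_{n}''\leq a_{n}^{-}g(\hat u_{n})$ in the sense of distributions. Thus, for one-sided derivatives,
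\begin{equation}\label{eq-concave}
p+o(1)\geq\hat u_{n}'(x)\geq-q-o(1)\qquad\text{for all }x\in U.
\end{equation}

\smallskip
\noindent\textit{Verification of $p+q\geq m_{z}g_{*}$.} Where $u_{n}\geq M$ in $H_{z}$, the positive function $y=u_{n}-M+g_{*}/K_{n}$ solves $y''+\omega_{z}^{2}y=0$. So there are points $x_{1},x_{2}\in H_{z}$, within $\pi/\omega_{z}$ of its left and right ends, at which $u_{n}<M$. By \eqref{eq-concave} and $\omega_{z}>n^{2}$,
\begin{equation*}
p+q+o(1)\geq u_{n}'(x_{1})-u_{n}'(x_{2})=nm_{z}\int_{x_{1}}^{x_{2}}g_{n}(u_{n})\,dx\geq m_{z}g_{*}-o(1).
\end{equation*}

\smallskip
\noindent\textit{Verification of $|p-q|\leq m_{z}g_{*}$.} By symmetry, it is enough to exclude that $\kappa:=q-m_{z}g_{*}>p$. Suppose this holds; then $\kappa>0$. If $u_{n}<M$ throughout $U$, integration gives $p+q=m_{z}g_{*}+o(1)$, which is false. So let $x_{2}$ be the last point of $U$ at which $u_{n}=M$. Integrating over $[x_{2},z+\varepsilon]$, we find $u_{n}'(x_{2})\leq-\kappa+o(1)$. Hence $x_{2}$ is the right end of a component $]x_{1},x_{2}[\,\subseteq U$ of $\{u_{n}>M\}$. Lemma~\ref{lem-wall} gives $u_{n}'(x_{1})\geq\kappa-o(1)$. Then \eqref{eq-concave} yields $p\geq\kappa$, a contradiction.

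Thus $u$ is a bouncing solution, contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{th-counter}}

We first exclude small solutions. Suppose that $a\in L^{1}$ has $\|a^{+}\|_{L^{1}}\leq1/30$ and $\|a^{-}\|_{L^{1}}>2/5$, and that $1\leq\gamma\leq3$ on $[0,1]$. Let $u\geq0$ be a solution with $\max u=r\in\,]0,1]$. Then
\begin{equation*}
\|u'\|_{\infty}\leq\int a^{-}g(u)\,dx=\int a^{+}g(u)\,dx\leq\frac{r^{2}}{10}.
\end{equation*}
Hence $u\geq r/2$, which gives $\int a^{-}g(u)\,dx>r^{2}/10$. So there is no such solution.

Let $\gamma_{1}\equiv2$. Let $a_{1}=1$ on an interval of length $1/40$ and $a_{1}=-1/2$ elsewhere. With no humps, this pair is $1$-admissible, and it is $1$-free by the previous paragraph. Set $\varepsilon_{0}:=1$.

Suppose that $(a_{M},g_{M})$ is $M$-admissible and $M$-free, with $a_{M}\in L^{1}$. Let $P_{M}$ be the integral of $a_{M}^{+}$ outside the humps. Choose $0<\varepsilon_{M}\leq\varepsilon_{M-1}/2$ such that all pairs within distance $2\varepsilon_{M}$ are $M$-free. Lemmas~\ref{lem-split} and~\ref{lem-raise} provide an $(M+1)$-admissible and $(M+1)$-free pair $(a_{M+1},g_{M+1})$. We can take its restriction to $[0,M]$ within distance $\varepsilon_{M}$ of $(a_{M},g_{M})$, and we can arrange that
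\begin{equation*}
\|a_{M+1}-a_{M}\|_{L^{1}}\leq2P_{M}+\varepsilon_{M},\qquad P_{M+1}\leq\varepsilon_{M}.
\end{equation*}

Therefore $a_{M}\to a$ in $L^{1}$, and $\gamma_{M}\to\gamma\geq1$ uniformly on bounded sets. For each $M$, the limit pair is within distance $2\varepsilon_{M}$ of $(a_{M},g_{M})$, so it is $M$-free. Hence there is no positive solution with $\max u\geq1$. The humps created at the first step are never modified, so $a^{+}\not\equiv0$. By $(c_{1})$ and $(c_{2})$, we have $a\geq-1$, $\int a\leq-2/5$, $\|a^{+}\|_{L^{1}}\leq1/30$, and $\gamma\leq3$ on $[0,1]$. So $(a_{2})$ holds, and the first paragraph excludes positive solutions with $\max u\leq1$.\qed

\section{Final remarks}\label{section5}

The change of variable in \cite[\S~4.1]{FZ} carries Theorems~\ref{th-main}, \ref{th-general} and~\ref{th-counter} over to radial solutions of the Neumann problem for $-\Delta u=q(|x|)g(u)$ in an annulus. There $\lambda_{1}$ is the infimum of $\int|\nabla\varphi|^{2}$ over radial functions with $\int q\varphi^{2}=1$. On the other hand, our proofs use the energy, so they do not cover the Li\'{e}nard equation of \cite[\S~4.2]{FZ}.

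Under $(a_{1})$, $(a_{2})$, $(g_{1})$ and $(g_{2})$, Lemma~\ref{lem-HR} leaves one case undecided. It occurs when all of the following hold: $a^{-}$ is unbounded, $g_{\infty}\leq\max_{i}\lambda_{1}^{i}$, and $G(s)/s^{2}$ is bounded while $g(s)/s$ is not. In that case we obtain only the conclusion of Theorem~\ref{th-general}$(i)$. We also do not prove that the weight in Theorem~\ref{th-counter} can be chosen continuous.

\section{Appendix}\label{appendix}

The first lemma is an elementary Harnack inequality.

\begin{lemma}\label{lem-harnack}
Let $u\in W^{2,1}$, $u\geq0$, satisfy $\BC$ and $u''\leq k(x)u$, with $0\leq k\in L^{1}$. Then $\max u\leq e^{T\|k\|_{L^{1}}}\min u$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $\zeta:=u'/(u+\varepsilon)$ satisfies $\zeta'\leq k$ and $\zeta(0)=\zeta(T)$, and it vanishes somewhere. Hence $|\zeta|\leq\|k\|_{L^{1}}$. Integrate $\zeta=(\log(u+\varepsilon))'$ and let $\varepsilon\to0$.
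\end{proof}

The second lemma builds the weight that replaces an atom in Lemma~\ref{lem-raise}. It rests on the classical Kummer--Liouville transformation of linear equations.

\begin{lemma}\label{lem-wall}
Let $z,M\in\R$, let $m,g_{*}>0$, and let $n\geq3$ be an integer. For every sufficiently large $K$ there are a closed interval $J\supseteq H:=[z-\frac{1}{2n},z+\frac{1}{2n}]$ and a function $\hat a\in\mathcal{C}(J)$ with the following properties, where $C$ is an absolute constant.
\begin{itemize}
\item[$(i)$] $|J|\leq C/n$, $\hat a=mn$ on $H$, $\hat a\geq-1/n$ on $J$, and $\int_{J\setminus H}|\hat a|\leq1/n$.
\item[$(ii)$] Extend $\hat a$ outside $J$ by any non-positive integrable function. Let $u$ solve
\begin{equation*}
u''+\hat a(x)\bigl(g_{*}+K(u-M)\bigr)=0\qquad\text{on }[x_{1},x_{2}],
\end{equation*}
with $u(x_{1})=u(x_{2})=M$ and $M<u\leq M+1$ in between. If $|u'(x_{2})|\geq1/n$, then $|u'(x_{1})|\geq(1-C/n)|u'(x_{2})|$. The same holds with $x_{1}$ and $x_{2}$ interchanged.
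\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega:=\sqrt{Kmn}$. In this proof $C_{n}$ denotes constants independent of $K$, and $o(1)$ refers to $K\to\infty$ with $n$ fixed.

\smallskip
\noindent\textit{Step 1. Construction.} We choose three smooth functions, of which the first two do not depend on $K$.
\begin{itemize}
\item $\sigma\geq0$ is $\pi/4$-periodic and vanishes near $0$. Its maximum is $3n$, and the mean of $e^{2\sigma}$ is at most $2$.
\item $\chi$ vanishes on $]-\infty,0]$, equals $1$ on $[n^{2},+\infty[$, and satisfies $0\leq\chi'\leq2/n^{2}$.
\item $h_{0}$ is even. It equals $-\frac12\log\omega$ on $[0,\frac{\omega}{2n}]$ and $-n$ on some half-line $[\theta_{*},+\infty[$. In between, $0\leq h_{0}'\leq1/n$ and $|h_{0}''|\leq1$, and $h_{0}'=1/n$ on $[\frac{\omega}{2n}+1,\theta_{*}-1]$.
\end{itemize}
Let $\theta^{*}:=\theta_{*}+n^{2}\pi$, and define
\begin{equation*}
h(\theta):=h_{0}(\theta)+(\chi\sigma)(|\theta|-\theta_{*}),\qquad|\theta|\leq\theta^{*}.
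\end{equation*}
Then
\begin{equation}\label{eq-h}
e^{-2h}\leq\omega,\qquad|h'|\leq C_{n},\qquad h'(\pm\theta^{*})=0,\qquad|h(\theta+\pi)-h(\theta)|\leq\frac{7\pi}{n}.
\end{equation}
Within distance $\pi$ of $\pm\theta^{*}$ we have $h\geq-n$, and every closed interval of length $\pi/4$ in that region contains a point where $h=2n$.

Let $J$ be the image of $[-\theta^{*},\theta^{*}]$ under the change of variable $x=z+\int_{0}^{\theta}e^{2h}$. The interval $|\theta|\leq\frac{\omega}{2n}$ is mapped onto $H$, and $|J\setminus H|\leq Cn^{2}e^{-2n}$. Define
\begin{equation*}
b:=e^{-4h}(1+h'^{\,2}-h''),\qquad\hat a:=b/K,
\end{equation*}
where $h'$ and $h''$ are derivatives in $\theta$. We have $b=\omega^{2}$ on $H$ and $b\geq-C_{n}$ on $J$. Moreover,
\begin{equation*}
\int_{J\setminus H}|b|\,dx=2\int_{\omega/2n}^{\theta^{*}}e^{-2h}\,|1+h'^{\,2}-h''|\,d\theta\leq Cn\omega+C_{n}.
\end{equation*}
Since $\omega/K=o(1)$, property $(i)$ follows. A direct computation shows that the solutions of $y_{xx}+by=0$ on $J$ are given by
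\begin{equation}\label{eq-y}
y=Ae^{h}\sin t,\qquad y_{x}=Ae^{-h}(h'\sin t-\cos t),\qquad t:=\theta_{0}-\theta.
\end{equation}

\smallskip
\noindent\textit{Step 2. Proof of $(ii)$.} The weight is symmetric about $z$, so it suffices to prove the first assertion. Let $v:=|u'(x_{2})|\geq1/n$ and $y:=u-M+g_{*}/K>0$. This function is convex outside $J$, and $y_{x}(x_{1})\geq0>y_{x}(x_{2})$. So $[x_{1},x_{2}]\cap J$ corresponds to a nondegenerate interval $[\theta_{1},\theta_{2}]$, and
\begin{equation*}
y_{x}\geq0\ \text{ at }\theta_{1},\qquad y_{x}\leq-v\ \text{ at }\theta_{2}.
\end{equation*}
On this interval $y$ has the form \eqref{eq-y}, with $A>0$ and $0<t_{2}<t_{1}<\pi$, where $t_{j}:=\theta_{0}-\theta_{j}$.

At $\theta_{j}$ we have $y=g_{*}/K$ if $x_{j}\in J$, and $h'=0$ otherwise. In both cases, by \eqref{eq-h}, the term $Ae^{-h}h'\sin t=e^{-2h}h'y$ is $o(1)$. Hence $Ae^{-h(\theta_{2})}\cos t_{2}\geq v-o(1)$, and so
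\begin{equation*}
t_{2}<\frac\pi2,\qquad A\geq\frac{e^{h(\theta_{2})}}{2n}\geq\frac{1}{2n\sqrt\omega}.
\end{equation*}
If $x_{j}\in J$, this gives $\sin t_{j}\leq2ng_{*}\omega/K=o(1)$. Also, $\cos t_{1}\leq h'(\theta_{1})\sin t_{1}$. We conclude that $t_{2}=o(1)$ if $x_{2}\in J$, that $t_{1}=\pi-o(1)$ if $x_{1}\in J$, and that $t_{1}\geq\pi/2$ in any case.

Since $\theta_{2}-\theta_{1}<\pi<2\theta^{*}$, at least one of $x_{1},x_{2}$ lies in $J$. Suppose that the other does not. Then $[\theta_{1},\theta_{2}]$ lies within distance $\pi$ of $\theta^{*}$ or of $-\theta^{*}$, and $[t_{2},t_{1}]$ contains $[\frac\pi4,\frac\pi2]$ or $[\frac\pi2,\frac{3\pi}{4}]$. So there is a point where $h=2n$ and $\sin t\geq1/\sqrt2$. At that point
\begin{equation*}
y\geq\frac{e^{-n}}{2n}\cdot\frac{e^{2n}}{\sqrt2}>2,
\end{equation*}
which contradicts $u\leq M+1$.

Thus both points lie in $J$, and $\theta_{2}-\theta_{1}=\pi-o(1)$. By \eqref{eq-y} and \eqref{eq-h},
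\begin{equation*}
\frac{|u'(x_{1})|}{|u'(x_{2})|}=(1+o(1))\,e^{h(\theta_{2})-h(\theta_{1})}\geq(1+o(1))\,e^{-7\pi/n}.
\end{equation*}
This proves $(ii)$.
\end{proof}

\end{document}
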